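\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\Fq}{{\mathbb F}_q}
\nc{\Ql}{\overline{\mathbb Q}_\ell}
\nc{\PP}{{\mathbb P}}
\nc{\DD}{{\mathbb D}}
\nc{\HH}{{\mathbf H}}
\nc{\Gr}{{\mathrm{Gr}}}
\nc{\Fl}{{\mathrm{Fl}}}
\nc{\Bun}{{\mathrm{Bun}}}
\nc{\D}{{\mathrm D}}
\nc{\Pv}{{\mathrm P}}
\nc{\pD}{{}^p{\mathrm D}}
\nc{\cA}{{\mathcal A}}
\nc{\cE}{{\mathcal E}}
\nc{\cF}{{\mathcal F}}
\nc{\cM}{{\mathcal M}}
\nc{\cP}{{\mathcal P}}
\nc{\cS}{{\mathcal S}}
\nc{\cT}{{\mathcal T}}
\nc{\cV}{{\mathcal V}}
\nc{\cY}{{\mathcal Y}}
\nc{\wh}{\widehat}
\nc{\wt}{\widetilde}

\title[Central elements via the projective line]
{Construction of central elements in the affine Hecke algebra
via the projective line}
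\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

\ssec{Overview}

Fix a connected reductive group $G$ over $\Fq$, and write $\HH_{sph}$ and $\HH_I$
for the spherical and the Iwahori Hecke algebras of $G(\Fq((t)))$. Bernstein
identified $\HH_{sph}$ with the center of $\HH_I$. Gaitsgory \cite{Ga} lifted the
map $\HH_{sph}\to\HH_I$ to a functor $Z$, from spherical perverse sheaves on the
affine Grassmannian $\Gr$ to Iwahori--equivariant perverse sheaves on the affine
flag variety $\Fl$. He proved that $Z$ is central and monoidal, and that
convolution with $Z(\cS)$ preserves perversity. We give a new proof of his
theorem, which is stated below as Theorem~\ref{main}.

\medskip

In all the proofs we know of, $Z$ is a functor of nearby cycles. The simplest of
them is Zhu's reworking \cite{Zh} of Gaitsgory's argument, which is developed in
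full by Achar and Riche \cite{AR}. It needs a degeneration of $\Gr$ to $\Fl$, a
second degeneration of $\Gr\times\Fl$ to $\Fl$, and convolution versions of these
families. It also needs the theory of nearby cycles, including Gabber's theorems
that they preserve perversity and commute with external products. The variants
in \cite{ALWY} and \cite{CHS}, designed for other sheaf theories, keep the nearby
cycles and obtain perversity from Wakimoto filtrations and the geometric Satake
equivalence.

\medskip

Our proof uses neither degenerations nor nearby cycles. The idea is visible on
functions. Let $\Bun$ classify $G$--bundles on $\PP^1$ with flags at $0$ and
$\infty$. The Hecke operators at $0$ and $\infty$ make the finitely supported
functions on $\Bun(\Fq)$ into the regular bimodule over $\HH_I$. A spherical Hecke
operator at the point $1$ commutes with both actions. Hence it is multiplication
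by a central element.

The same reasoning applies to sheaves, and we take it as the definition:
{\it $Z(\cS)$ is the object that acts at $0$ as $\cS$ acts at $1$.}
Centrality and monoidality then take one line each. Compatibility with the
projection $\Fl\to\Gr$ comes from the translation $t\mapsto t+1$. Exactness comes
from Artin's vanishing theorem, because the strata of $\Bun$ cut out affine
subsets of $\Fl\times\Gr$.

Besides the general formalism of sheaves and Hecke functors, three classical
facts are used: the Birkhoff decomposition, the invertibility of the standard
sheaves on $\Fl$, and Artin's theorem. No structural result on spherical perverse
sheaves is needed.

\ssec{Conventions}

The ground field $k$ is finite or algebraically closed, and $G$ is a connected
reductive group over $k$. We fix opposite Borel subgroups $B$, $B^-$ and put
$T=B\cap B^-$. (The proof applies equally over any field of characteristic zero
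over which $G$ has a Borel subgroup.)

Sheaves have coefficients in $\Ql$, and functors are derived. For an algebraic
stack $\cY$ locally of finite type, $\D(\cY)$ consists of the complexes that are
bounded and constructible on each open substack of finite type \cite{LO}. On an
indscheme such as $\Fl$, complexes are required to be supported on a closed
subscheme of finite type. We write $\Pv(\cdot)$ for perverse sheaves and $\DD$ for
Verdier duality, and a subscript indicates equivariance.

We use Artin's theorem in two forms \cite[4.1.2 and 4.1.10]{BBD}. Let $Y$ be a
scheme of finite type over $\overline k$, and let $\cA\in\pD^{\geq m}(Y)$.

\begin{itemize}
\item[(V1)] If $Y$ is affine, then $H^i_c(Y,\cA)=0$ for $i<m$.
\item[(V2)] The $*$--restriction of $\cA$ to the zero locus of one function lies
in $\pD^{\geq m-1}$.
\end{itemize}

\ssec{Acknowledgments}

The following ideas are taken from earlier work. That commutativity comes from
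modifying a bundle at distinct points is the principle of Beilinson and Drinfeld
on which \cite{Ga} also rests. Proposition~\ref{radon} is a form of the affine
Radon transform, treated by Yun \cite[Sect.~5.2]{Yu} after \cite{BBM}. Its reading
as a regular bimodule appears in the work of Nadler and Yun \cite{NY}. We include
its proof.

The closest works are those of Bezrukavnikov and Morton-Ferguson \cite{BMF} and of
Taylor \cite{Ta}, who use this transform to study the sheaves constructed by
Gaitsgory. In particular, it is shown in \cite{Ta}, by means of nearby cycles,
that those sheaves act at a ramified point as spherical sheaves act at a nearby
unramified point.

Artin's theorem was applied to Hecke modifications on $\PP^1$ by Heinloth, Ng\^o
and Yun \cite{HNY}. The use of a general translate in Proposition~\ref{criterion}
goes back to Kleiman \cite{Kl}, and it is combined with Artin's theorem in
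\cite{SSW}.

What we have not found in the literature is the use of $\PP^1$ to {\it construct}
$Z$ and to prove Theorem~\ref{main}.

\section{Formulation of the results}

\ssec{Affine Grassmannian and affine flags}

\sssec{}

Let $L=G((t))$ be the loop group, let $K=G[[t]]$, and let $I\subset K$ be the
preimage of $B$. The quotients $\Gr=L/K$ and $\Fl=L/I$ are ind--projective, and
$\pi:\Fl\to\Gr$ is a fibration with fiber $G/B$. We denote by $\delta_\Gr$ and
$\delta_\Fl$ the skyscraper sheaves at the base points $1_\Gr$ and $1_\Fl$.

\sssec{} \label{conv}

Let $Q$ be either $I$ or $K$. Suppose that $L$ acts on the right on $\wh\cY$, and
that $\cY=\wh\cY/Q$ is an indscheme of ind--finite type or an algebraic stack
locally of finite type. Projection and action give maps
$$\cY\overset{p^1}\longleftarrow \wh\cY\overset{Q}\times L/Q
\overset{p}\longrightarrow\cY.$$
For $\cF\in\D(\cY)$ and $\cA\in\D_Q(L/Q)$ one sets
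$\cF\star\cA=p_!(\cF\,\wt\boxtimes\,\cA)$, where $\wt\boxtimes$ is the twisted
external product. For $\wh\cY=L$ this is the usual convolution, which makes
$\D_Q(L/Q)$ a monoidal category. In general it is a right action of this category
on $\D(\cY)$.

Both $p$ and $p^1$ are proper on $\wh\cY\overset{Q}\times\on{supp}(\cA)$. Together
with base change and the projection formula, this gives the following standard
properties.

\begin{itemize}
\item[(C1)] $\DD(\cF\star\cA)\simeq\DD\cF\star\DD\cA$.
\item[(C2)] $f_!(\cF\star\cA)\simeq f_!\cF\star\cA$, if $f$ is induced by an
$L$--equivariant map.
\item[(C3)] $\cF\star\pi^*\cS\simeq\rho^*(\rho_!\cF\star\cS)$, where
$\rho:\wh\cY/I\to\wh\cY/K$ is the projection, $\cF\in\D(\wh\cY/I)$ and
$\cS\in\D_K(\Gr)$.
\end{itemize}

\sssec{}

Suppose that $T$ is split. Let $W$ be the extended affine Weyl group, with unit
$e$ and length function $w\mapsto|w|$. Let $\Delta_w\in\D_I(\Fl)$ be the extension
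by zero of $\Ql[|w|]$ from the orbit $IwI/I$, and put $\nabla_w=\DD\Delta_w$. Then
\begin{equation} \label{standard}
\begin{gathered}
\Delta_y\star\Delta_w\simeq\Delta_{yw}\quad\text{if }|yw|=|y|+|w|,\\
\Delta_{w^{-1}}\star\nabla_w\simeq\delta_\Fl\simeq\nabla_w\star\Delta_{w^{-1}}.
\end{gathered}
\end{equation}
See \cite[Lemma 8]{AB} or \cite[Sect.~4.1]{AR}. The first line expresses the
multiplication of Bruhat cells, and it reduces the second to a computation on
$\PP^1$.

\ssec{The functor $Z$}

\sssec{}

We will prove the main theorem of \cite{Ga}.

\begin{thm}[Gaitsgory] \label{main}
There is a functor $Z:\Pv_K(\Gr)\to\Pv_I(\Fl)$ such that the following holds for
all $\cS,\cS^1,\cS^2\in\Pv_K(\Gr)$.

\smallskip

\noindent{\rm (a)} The complex $\cT\star Z(\cS)$ is perverse for every
$\cT\in\Pv(\Fl)$, equivariant or not.

\smallskip

\noindent{\rm (b)} $Z(\cS)\star\cT\simeq\cT\star Z(\cS)$ for $\cT\in\Pv_I(\Fl)$.

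\smallskip

\noindent{\rm (c)} $Z(\delta_\Gr)\simeq\delta_\Fl$ and
$Z(\cS^1)\star Z(\cS^2)\simeq Z(\cS^1\star\cS^2)$.

\smallskip

\noindent{\rm (d)} $\pi_!Z(\cS)\simeq\cS$.

\smallskip

\noindent All these isomorphisms are canonical and functorial.
\end{thm}

\sssec{}

We will define $Z$ as a functor $\D_K(\Gr)\to\D_I(\Fl)$, and prove (b) and (c) for
arbitrary objects of these derived categories. That $Z$ sends $\Pv_K(\Gr)$ to
$\Pv_I(\Fl)$ is the case $\cT=\delta_\Fl$ of (a).

The theorem does not call for a comparison of our functor with the nearby cycles
functor, and we do not make one. The monodromy endomorphism, which \cite{Ga}
treats in a separate theorem, can be described by means of loop rotation for any
object of $\Pv_I(\Fl)$; see \cite[Sect.~5.2]{AB}.

\section{Construction-I}

\ssec{Bundles on the projective line}

\sssec{}

Let $t$ be the coordinate on $\PP^1$. By a flag at a point we mean a reduction to
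$B$ of the fiber of a $G$--bundle there. For the trivial bundle this is a Borel
subgroup of $G$.

Let $\Bun$ be the stack of $G$--bundles on $\PP^1$ with flags at $0$ and $\infty$.
It is smooth, of pure dimension $-\dim G+2\dim G/B=-\dim T$. Its base point is the
trivial bundle with the flags $B$ at $0$ and $B^-$ at $\infty$. Let $\Bun'$ be the
stack of $G$--bundles with a flag at $\infty$ only, and let $\rho:\Bun\to\Bun'$ be
the projection.

Use $t$, $t-1$ and $t^{-1}$ as local coordinates at $0$, $1$ and $\infty$. Let
$\wh\Bun$ classify bundles trivialized on the formal discs around these three
points. Regluing \cite{BL} defines a right action of $L\times L\times L$ on it,
and
$$\Bun=\wh\Bun/(I\times K\times I),\qquad \Bun'=\wh\Bun/(K\times K\times I).$$
Regluing the base point at $0$, or at both $0$ and $1$, gives maps
$$u:\Fl\to\Bun,\qquad v:\Fl\times\Gr\to\Bun.$$
Thus $u$ is the restriction of $v$ to $\Fl=\Fl\times1_\Gr$.

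\sssec{} \label{birkhoff}

Suppose that $T$ is split. Let $I^-\subset G[t^{-1}]$ be the group of loops whose
value at $\infty$ lies in $B^-$. We use the Birkhoff decomposition in the
following form (see \cite{Fa}, \cite[Proposition 1.1]{HNY} and
\cite[Sect.~5.2]{Yu}).

\begin{itemize}
\item[(B1)] The map $u$ identifies $\Bun$ with $I^-\backslash L/I$. Likewise,
$\Bun'=I^-\backslash L/K$.
\item[(B2)] $L$ is the disjoint union of the double cosets $I^-wI$, $w\in W$.
\item[(B3)] The group $A_w=I^-\cap wIw^{-1}$ is the semidirect product of $T$ and
a smooth connected unipotent group of dimension $|w|$. The groups
$I^-\cap wKw^{-1}$ are also connected.
\end{itemize}

Hence $\Bun$ is stratified by the smooth substacks $\Bun_w=\on{pt}/A_w$, and
$\Bun_w$ has codimension $|w|$. The other strata in its closure have smaller
dimension, so they correspond to longer elements. An open substack of finite type
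contains finitely many strata. In the same way, $\Bun'$ is stratified by
classifying stacks of connected groups.

Let $\cE_w\in\D(\Bun)$ be the extension by zero of $\Ql[-|w|]$ from $\Bun_w$, and
put $\cE=\cE_e$. The stratum $\Bun_e=\on{pt}/T$ is the open locus where the bundle
is trivial and the two flags are opposite. So $\cE$ is defined even when $T$ is
not split.

\ssec{Hecke functors}

Apply the construction of Sect.~\ref{conv} to the action of $L\times L\times L$ on
$\wh\Bun$. We obtain a right action of the monoidal category
$$\D_I(\Fl)\times\D_K(\Gr)\times\D_I(\Fl)$$
on $\D(\Bun)$. In other words, we have three commuting actions, denoted
$\star_0$, $\star_1$ and $\star_\infty$. On $\D(\Bun')$ we similarly have actions
$\star_0$ and $\star_1$, both of $\D_K(\Gr)$.

Let $\cM\subset\D(\Bun)$ and $\cM'\subset\D(\Bun')$ be the full subcategories of
complexes that are extended by zero from an open substack of finite type. All the
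actions preserve them, since $p$ and $p^1$ are of finite type over the support of
the acting sheaf.

For $\cT\in\D(\Fl)$ we have $u_!\cT\in\cM$. By (C2),
\begin{equation} \label{uv}
u_!(\cT\star\cA)\simeq u_!\cT\star_0\cA,\qquad
v_!(\cT\boxtimes\cS)\simeq u_!\cT\star_1\cS
\end{equation}
for $\cA\in\D_I(\Fl)$ and $\cS\in\D_K(\Gr)$.

\section{Construction-II}

\ssec{The regular bimodule}

\begin{prop} \label{radon}
The functors $R(\cT)=\cE\star_0\cT$ and $R_\infty(\cT)=\cE\star_\infty\cT$ are
equivalences $\D_I(\Fl)\to\cM$.
\end{prop}

\begin{proof}
The involution $t\mapsto t^{-1}$ preserves $\cE$ and exchanges the two actions, so
it suffices to treat $R$. In the first two steps we assume that $T$ is split.

\smallskip

\noindent{\bf Step 1.} We show that $R(\nabla_w)\simeq\cE_w$. By \eqref{standard}
this amounts to $\cE_w\star_0\Delta_{w^{-1}}\simeq\cE$, which we prove by
induction on $|w|$. If $|w|=0$, then $w$ normalizes $I$, and $\Delta_{w^{-1}}$
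acts by the right translation that takes $\Bun_w$ to $\Bun_e$.

Otherwise, choose a simple reflection $s$ with $|ws|<|w|$, and let $U_s\subset I$
be its affine root subgroup. Then $wU_sw^{-1}\subset I^-$, so that
$wIsI=wU_sI\subset I^-wsI$. Thus, on the projective line $w(I\cup IsI)/I$, the
point $w$ lies over $\Bun_w$ and every other point lies over $\Bun_{ws}$. For the
same reason, for any $y\in W$ the line $y(I\cup IsI)/I$ lies over
$\Bun_y\cup\Bun_{ys}$.

The stalk of $\cE_w\star_0\Delta_s$ at $u(y)$ is
$R\Gamma_c(yIsI/I,u^*\cE_w)[1]$, and $yIsI/I$ is this line with the point $y$
removed. So the stalk is $\Ql[1-|w|]$ for $y=ws$, and zero for all other $y$.
Hence $\cE_w\star_0\Delta_s\simeq\cE_{ws}$. Since
$\Delta_{w^{-1}}\simeq\Delta_s\star\Delta_{(ws)^{-1}}$, this completes the
induction.

\smallskip

\noindent{\bf Step 2.} Let $\cV$ and $\cV'$ denote arbitrary complexes on
$\on{Spec}(k)$. All stabilizers are connected, so the objects
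$\cV\otimes\nabla_w$ generate the triangulated category $\D_I(\Fl)$, and the
objects $\cV\otimes\cE_w$ generate $\cM$. By Step 1 it remains to see that
$$\on{Hom}(\cT,\cT')\to\on{Hom}(R\cT,R\cT')$$
is bijective for $\cT=\cV\otimes\nabla_y$ and all $\cT'$. The invertible object
$\nabla_y$ acts on both categories by equivalences that commute with $R$. So we
may assume that $\cT=\cV\otimes\delta_\Fl$, and then that
$\cT'=\cV'\otimes\nabla_w$.

If $w\neq e$, both groups vanish. Indeed, $\nabla_w$ is a $*$--extension from an
orbit on which $\delta_\Fl$ is zero, and $\cE$ is a $!$--extension from an open
substack on which $\cE_w$ is zero. If $w=e$, both $\cT$ and $\cT'$ are supported
at $1_\Fl$. On such objects $R$ is the forgetful functor
$\D_I(\on{pt})\to\D_T(\on{pt})=\D(\Bun_e)$ followed by extension by zero. This is
fully faithful, since $I$ is an extension of $T$ by a pro--unipotent group.

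\smallskip

\noindent{\bf Step 3.} In general, let $k'/k$ be a finite Galois extension that
splits $T$. In both categories the morphisms over $k$ are the Galois--invariant
morphisms over $k'$, so $R$ is fully faithful. Any object of $\cM$ is a direct
summand of the direct image of its pull-back to $k'$, and this direct image is in
the image of $R$. Idempotents split in $\D_I(\Fl)$, as in any triangulated
category with a bounded t--structure. So $R$ is essentially surjective.
\end{proof}

\ssec{Definition of $Z$}

\sssec{}

For $\cS\in\D_K(\Gr)$ we set $Z(\cS)=R^{-1}(\cE\star_1\cS)$. Thus $Z(\cS)$ is the
object of $\D_I(\Fl)$, unique up to a unique isomorphism, that is equipped with an
identification
\begin{equation} \label{def}
\cE\star_0Z(\cS)\simeq\cE\star_1\cS.
\end{equation}
The action at $\infty$ extends this identification from $\cE$ to all of $\cM$.

\begin{prop} \label{key}
There is a canonical isomorphism $\cF\star_0Z(\cS)\simeq\cF\star_1\cS$, functorial
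in $\cF\in\cM$ and $\cS\in\D_K(\Gr)$.
\end{prop}

\begin{proof}
Apply $\star_\infty\cT$ to \eqref{def}. Since the three actions commute, we obtain
the required isomorphism for $\cF=R_\infty(\cT)$, functorially in $\cT$ and $\cS$.
But $R_\infty$ is an equivalence.
\end{proof}

\sssec{}

As an illustration, let $G=GL(2)$ and let $\cS$ be the sheaf $\Ql[1]$ on a
minuscule orbit $\PP^1\subset\Gr$. The stalk of $\cE\star_1\cS$ at $u(w)$ is
$R\Gamma_c(C_w,\Ql)[1]$, where $C_w\subset\PP^1$ consists of the modifications of
$u(w)$ at $1$, of the inverse type, that lie in $\Bun_e$. This set is
${\mathbb G}_m$ for one $w$ of length $0$, it is ${\mathbb A}^1$ for two $w$ of
length $1$, and it is empty otherwise. Since $R(\nabla_w)\simeq\cE_w$, the sheaf
$Z(\cS)$ lives on two projective lines meeting in a point, and its costalk at that
point is $R\Gamma_c({\mathbb G}_m,\Ql)[1]$. This agrees with the example in
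\cite{Ga}.

\section{Proofs-I}

\ssec{Proof of Theorem~\ref{main}(b) and (c)}

By Proposition~\ref{key}, and because $\star_0$ commutes with $\star_1$, we have
$$R(Z(\cS)\star\cT)\simeq(\cE\star_1\cS)\star_0\cT
\simeq(\cE\star_0\cT)\star_1\cS\simeq R(\cT\star Z(\cS)),$$
$$R(Z(\cS^1)\star Z(\cS^2))\simeq(\cE\star_1\cS^1)\star_1\cS^2
\simeq\cE\star_1(\cS^1\star\cS^2)\simeq R(Z(\cS^1\star\cS^2)).$$
Also $R(Z(\delta_\Gr))\simeq\cE\simeq R(\delta_\Fl)$. Now apply $R^{-1}$. \qed

\ssec{Proof of Theorem~\ref{main}(d)}

\sssec{}

Once the flag at $0$ is forgotten, the points $0$ and $1$ play the same role.

\begin{lem} \label{translate}
There is a canonical isomorphism $\cF\star_0\cS\simeq\cF\star_1\cS$, functorial in
$\cF\in\cM'$ and $\cS\in\D_K(\Gr)$.
\end{lem}

\begin{proof}
Translations of $\PP^1$ fix $\infty$, so pulling back bundles defines an action
$a:{\mathbb A}^1\times\Bun'\to\Bun'$. Let $\tau=a(1,\cdot)$. The map
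$t\mapsto t+1$ takes $0$ to $1$ and matches our local coordinates, whence
$\tau^*(\cF\star_0\cS)\simeq\tau^*\cF\star_1\cS$. It is therefore enough to
identify $\tau^*$ with the identity functor of $\cM'$.

Let $r:{\mathbb A}^1\times\Bun'\to\Bun'$ be the projection. We claim that the
adjunction map $a^*\cF\to r^!r_!a^*\cF$ is an isomorphism. This may be checked
over $\overline k$, and for $\cF$ the extension by zero of the constant sheaf on
one stratum. By (B1) and (B2), each stratum is represented by a bundle and a flag
induced from a $T$--bundle. Translations do not change the isomorphism class of a
$T$--bundle on $\PP^1$, so they preserve the stratum. Hence
$a^*\cF\simeq r^*\cF$, and the claim follows from
$R\Gamma_c({\mathbb A}^1,\Ql)=\Ql[-2](-1)$.

Thus $a^*\cF$ is, functorially in $\cF$, a pull-back along $r$. Comparing its
restrictions to $0$ and $1\in{\mathbb A}^1$ gives $\cF\simeq\tau^*\cF$.
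\end{proof}

\sssec{}

Property (C3), applied to $\delta_\Gr$, says that $\pi^*\delta_\Gr$ acts on
$\D_I(\Fl)$ as $\pi^*\pi_!$, and on $\cM$ as $\rho^*\rho_!$. Using this together
with \eqref{def}, and then (C2), Lemma~\ref{translate} and (C3) in turn, we get
$$R(\pi^*\pi_!Z(\cS))\simeq\rho^*\rho_!(\cE\star_1\cS)
\simeq\rho^*(\rho_!\cE\star_1\cS)\simeq\rho^*(\rho_!\cE\star_0\cS)
\simeq R(\pi^*\cS).$$
Therefore, for every $\cS\in\D_K(\Gr)$,
\begin{equation} \label{pull}
Z(\cS)\star\pi^*\delta_\Gr\simeq\pi^*\pi_!Z(\cS)\simeq\pi^*\cS.
\end{equation}

The map $\pi$ is smooth and surjective with connected fibers. So
$\pi^*[\dim G/B]$ is t--exact and conservative, and it is fully faithful on
perverse sheaves \cite[4.2.5]{BBD}. If $\cS$ is perverse, it follows from
\eqref{pull} that $\pi_!Z(\cS)$ is perverse and canonically isomorphic to $\cS$.
\qed

\section{Proofs-II}

It remains to prove (a). Perversity can be tested over $\overline k$, and
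\eqref{def} is preserved by extension of scalars. So from now on $k$ is
algebraically closed.

\ssec{Duality}

\begin{lem} \label{dual}
$\DD Z(\cS)\simeq Z(\DD\cS)$.
\end{lem}

\begin{proof}
We must show that $\cE\star_0\DD Z(\cS)\simeq\cE\star_1\DD\cS$. Both sides are
extended by zero from some open substack $U$ of finite type, so it is enough to
compare them over $U$. By (C1), this amounts to comparing $\DD\cE\star_0Z(\cS)$
and $\DD\cE\star_1\cS$ over $U$.

The two Hecke correspondences involved are of finite type over $U$. Hence, over
$U$, both complexes depend only on the restriction of $\DD\cE$ to some open
substack $U'$ of finite type. So we may replace $\DD\cE$ by the extension by zero
of $\DD\cE|_{U'}$. This is an object of $\cM$, and Proposition~\ref{key} applies.
\end{proof}

\ssec{A test for perversity}

\sssec{}

For $Y\subset\Fl\times\Gr$, put $Y^w=Y\cap v^{-1}(\Bun_w)$. This applies in
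particular to subschemes of $\Fl=\Fl\times1_\Gr$. Since $\Bun$ and $\Bun_w$ are
smooth, $Y^w$ is cut out in an open part of $Y$ by $|w|$ equations, locally in the
smooth topology.

\begin{lem} \label{affine}
Let $Y\subset\Fl\times\Gr$ be a closed subscheme of finite type.

\smallskip

\noindent{\rm (i)} The scheme $Y^w$ is affine.

\smallskip

\noindent{\rm (ii)} If $\cA\in\pD^{\geq m}(Y)$, then $H^i_c(Y^w,\cA)=0$ for
$i<m-|w|$.
\end{lem}

\begin{proof}
(i) By \cite{BL}, a point of $\Fl\times\Gr$ is a point of $\Bun$ together with an
identification with the base point over $\PP^1\setminus\{0,1\}$. Hence
$v^{-1}(\Bun_w)=\Gamma/A_w$, where $\Gamma$ is the ind--affine group of maps
$\PP^1\setminus\{0,1\}\to G$ that send $\infty$ into $B^-$. The preimage $\wt Y$ of
$Y^w$ in $\Gamma$ is closed. It is of finite type, being an $A_w$--torsor over
$Y^w$. So $\wt Y$ is affine.

Let $J$ be the group of $n$--jets at $\infty$ of maps to $G$ that send $\infty$
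into $B^-$. For large $n$, the homomorphism $\Gamma\to J$ embeds $A_w$ in $J$. The
resulting map $Y^w\to J/A_w$ is affine, since its base change to $J$ is
$\wt Y\to J$. Finally, $J/A_w$ is affine, as is every homogeneous space of a
connected solvable linear group.

\smallskip

(ii) By (V2), applied $|w|$ times, $\cA|_{Y^w}$ lies in $\pD^{\geq m-|w|}$. Now
use (i) and (V1).
\end{proof}

\sssec{}

On $\Fl$ this vanishing has a converse, provided that we allow translates. For
$g\in I(k)$, let $g\cA$ denote the direct image of $\cA$ under the action of $g$.

\begin{prop} \label{criterion}
Let $\cA\in\D(\Fl)$. Suppose that $H^i_c(\Fl^w,g\cA)=0$ for all $g\in I(k)$, all
$w\in W$ and all $i<-|w|$. Then $\cA\in\pD^{\geq0}(\Fl)$.
\end{prop}

\begin{proof}
{\bf Step 1.} Let $V\subset\Fl$ be a closed subscheme of finite type. We show that
for general $g\in I(k)$,
\begin{equation} \label{general}
(gV)^w=\emptyset\quad\text{whenever }|w|>\dim V.
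\end{equation}

Choose an $I$--stable closed subscheme $Y\supset V$ of finite type. The group $I$
acts on $Y$ through a smooth connected quotient $\overline I$ of finite type, and
$Y^w$ is empty for all but finitely many $w$.

For $x\in Y(k)$, the map $\overline I\to\Bun$, $g\mapsto u(gx)$, is smooth. Indeed,
if $gx=hI$, the tangent space to $\Bun$ at $u(gx)$ is
$\on{Lie}(L)/(\on{Lie}(I^-)+\on{Ad}_h\on{Lie}(I))$, and $\on{Lie}(I)$ surjects onto
it because $\on{Lie}(L)=\on{Lie}(I^-)+\on{Lie}(I)$. Consequently, the set of pairs
$(g,x)\in\overline I\times V$ with $gx\in Y^w$ has dimension at most
$\dim\overline I+\dim V-|w|$. If $|w|>\dim V$, it cannot dominate $\overline I$.
This proves \eqref{general}.

\smallskip

\noindent{\bf Step 2.} Let $\cP$ be a simple perverse sheaf on $\Fl$. We show that
$H_c^{-|w|}(\Fl^w,g\cP)\neq0$ for some $g$ and $w$.

The support $V$ of $\cP$ is an irreducible projective variety, say of dimension
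$n$. Off a proper closed subset $V'\subset V$, the sheaf $\cP$ is a non-zero local
system placed in degree $-n$. Choose $g$ so that \eqref{general} holds for both
$V$ and $V'$, and choose $w$ of maximal length with $(gV)^w\neq\emptyset$.

By maximality, $(gV)^w$ is closed in $gV$. It is also affine, by
Lemma~\ref{affine}(i), so it is finite. Since it is locally cut out by $|w|$
equations, $|w|\geq n$. Now \eqref{general} shows that $|w|=n$ and that $(gV)^w$
does not meet $gV'$. Thus $H_c^{-n}(\Fl^w,g\cP)$ is a non-empty direct sum of
stalks of our local system.

\smallskip

\noindent{\bf Step 3.} Suppose that the lowest non-zero perverse cohomology sheaf
of $\cA$ is in degree $d<0$. Let $\cP$ be a simple subobject of it. There is a
distinguished triangle $\cP[-d]\to\cA\to\cA'$ with $\cA'\in\pD^{\geq d}$. Take $g$
and $w$ as in Step 2. In the exact sequence
$$H_c^{d-|w|-1}(\Fl^w,g\cA')\to H_c^{-|w|}(\Fl^w,g\cP)\to
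H_c^{d-|w|}(\Fl^w,g\cA),$$
the first term vanishes by Lemma~\ref{affine}(ii) and the last one by hypothesis.
This contradicts Step 2.
\end{proof}

\ssec{Proof of Theorem~\ref{main}(a)}

Let $\cT\in\Pv(\Fl)$, $\cS\in\Pv_K(\Gr)$ and $g\in I(k)$. Left translation commutes
with convolution on the right. So \eqref{uv} and Proposition~\ref{key} give
$$u_!\bigl(g(\cT\star Z(\cS))\bigr)\simeq u_!(g\cT)\star_0Z(\cS)
\simeq u_!(g\cT)\star_1\cS\simeq v_!(g\cT\boxtimes\cS).$$
Restrict both ends to $\Bun_w$ and take cohomology with compact supports. By base
change,
$$H^i_c\bigl(\Fl^w,\,g(\cT\star Z(\cS))\bigr)\simeq
H^i_c\bigl((\Fl\times\Gr)^w,\,g\cT\boxtimes\cS\bigr).$$
The sheaf $g\cT\boxtimes\cS$ is perverse, so by Lemma~\ref{affine}(ii) the
right-hand side vanishes for $i<-|w|$. By Proposition~\ref{criterion},
$\cT\star Z(\cS)$ lies in $\pD^{\geq0}$.

By (C1) and Lemma~\ref{dual}, the Verdier dual of $\cT\star Z(\cS)$ is
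$\DD\cT\star Z(\DD\cS)$, which lies in $\pD^{\geq0}$ for the same reason. Hence
$\cT\star Z(\cS)$ is perverse. This completes the proof of Theorem~\ref{main}.
\qed

\medskip

\noindent{\it Remark.} We have not used Lusztig's theorem that $\cS^1\star\cS^2$
is perverse for $\cS^1,\cS^2\in\Pv_K(\Gr)$, which is implicit in the statement of
(c). It follows from what we have proved. Indeed, \eqref{pull} and the derived
forms of (b) and (c) give
$$\pi^*(\cS^1\star\cS^2)\simeq\pi^*\delta_\Gr\star Z(\cS^1)\star Z(\cS^2),$$
and by (a) the right-hand side is perverse after a shift by $\dim G/B$.

\end{document}
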